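# Wiretap channels with causal state: a larger inner bound and the capacity region of less noisy channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new inner bound on the secret-message/secret-key capacity region of a wiretap channel whose state is known causally to the encoder. It strictly improves the bound of Han and Sasaki and the bounds based on lossy descriptions of the state. A matching converse determines the capacity region of every less noisy channel, and hence of every degraded channel, without assuming that the decoder knows the state. Both results also hold under generalized feedback. When the decoder does know the state, we show that the Chia–El Gamal bound is not tight and that non-causal state information can be strictly better than causal information. We also prove a conjecture of Han and Sasaki.

## 1. Model and previous results

Alphabets are finite, logarithms are binary, $h$ is the binary entropy function, and $x^+=\max(x,0)$. Juxtaposition of random variables denotes a tuple. Put
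$$\Delta(V|U)=I(V;Y|U)-I(V;Z|U),$$
and write $\Delta(V)$ when $U$ is constant.

The states $S_i$ are i.i.d. and the channel $W(y,z|x,s)$ is memoryless. Alice has a message $M$ and private randomness $\Omega$. She sends $X_i=f_i(M,\Omega,S^i)$ and produces a key $K=g(M,\Omega,S^n)$. Bob estimates $(M,K)$ from $Y^n$, and Eve sees $Z^n$. Any state information held by Bob or Eve is included in $Y$ or $Z$.

As in [1], a rate pair $(R_M,R_K)$ is achievable if the following tend to zero:

- the error probability, maximized over messages;
- the total variation distance of $K$ from uniform, maximized over messages;
- the leakage $\max_{p_M}I(MK;Z^n)$ (semantic security).

The capacity region $\mathcal C$ is the closure of the set of achievable pairs.

Equivalently, at time $i$ Alice chooses a Shannon strategy $T_i\in\mathcal X^{\mathcal S}$ as a function of $(M,\Omega,S^{i-1})$ and uses the channel
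$$W(s,y,z|t)=p(s)\,W(y,z|t(s),s),$$
whose output $S$ is fed back to her. Allowing an arbitrary $W(s,y,z|t)$ gives the wiretap channel with *generalized feedback*.

In single-letter expressions, $(B,T,S,Y,Z)$ has a law $p(b,t)W(s,y,z|t)$, and $A$ is a function of $B$. In the state model, $B$ is independent of $S$ and every $p(x|b,s)$ can arise.

### Known inner bounds

**Han and Sasaki** [1, Theorem 3] give the pairs satisfying
$$R_M\le I(V;Y)-I(V;S),\qquad R_M+R_K\le\Delta(V|U)-[I(U;S)-I(U;Y)]^+,\tag{HS}$$
where $(U,V)$ is $(A,B)$, $(A,BS)$ or $(AS,BS)$. This is the non-causal bound of Bunin et al. [7] restricted to these choices. It contains the causal bounds of [2, 3, 4].

**Bassi, Piantanida and Shamai** [5, Theorems 1 and 2] treat generalized feedback. Let $D$ be generated from $(B,T,S)$, let $D_0$ be a function of $D$, and put
$$w=I(D;TS|BY),\qquad \kappa=\Delta(D|BD_0),$$
$$\lambda=I(B;Y)-I(B;D_0Z|A)-\max\{I(A;Y),w\}.$$
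Their message rates and key rates lie in the regions
$$R_M\le I(B;Y)-w,\qquad R_M+R_K\le\kappa+\lambda^+.\tag{BPS}$$

**Chen, Oechtering, Skoglund and Luo** [6, region $\mathcal R_1$] use a description $D$ generated from $S$ alone. With one sender, their message rates satisfy
$$\begin{aligned}R_M&\le I(BD;Y)-I(D;S),\\ R_M&\le I(B;Y|AD)-I(B;Z|AS)+I(D;Y)-I(D;AZ).\end{aligned}\tag{COSL}$$

### Known capacity results

When Bob also knows the state, the message capacity of less noisy channels [2, Theorem 3] and the region for degraded channels [1, Theorem 4] are known. There are also capacity results for sources that do not affect the channel [5, 9, 14] and for noiseless feedback [10]. For degraded channels with state known only to Alice, [1, 3, 4] give bounds that do not meet in general.

We will use one non-causal result. If $Y=(S,O)$ and Alice knows $S^n$ in advance, the capacity region [1, Theorem 2] is the union over $p(u,v,x|s)$ of
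$$\begin{aligned}R_M&\le I(UV;O|S),\\ R_M+R_K&\le I(V;O|SU)-I(V;Z|SU)+H(S|ZU).\end{aligned}\tag{1}$$
Han and Sasaki conjecture [1, Remark 4] that restricting $U$ to a constant can strictly reduce the maximum of the second bound. The restricted maximum is the key capacity formula stated in [8, Theorem 3].

## 2. New results

Call $(A,B,U,V)$ *admissible* if $(U,V)$ is generated from $(B,T,S)$, $A$ is a function of $B$ and also of $U$, and $(B,U)$ is a function of $V$. Define
$$\begin{aligned}
\rho&=I(V;Y)-I(V;TS|B),\\
\gamma&=I(U;BTS|A)-I(U;Y),\\
\sigma&=\Delta(V|U)-\gamma^+.
\end{aligned}$$
Let $\mathcal R$ be the closure of the union, over admissible tuples, of the sets of nonnegative pairs with
$$R_M\le\rho,\qquad R_M+R_K\le\sigma.$$
Including a time-sharing label in $A$ shows that $\mathcal R$ is convex. Unlike in (HS), $U$ and $V$ may carry arbitrary partial information about the state and the input.

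**Theorem 1.** For every wiretap channel with causal state or generalized feedback, $\mathcal R\subseteq\mathcal C$.

Call the channel *less noisy* if $\Delta(U)\ge0$ whenever $(Y,Z)$ is generated by $W(y,z|t,s)$ from an arbitrarily distributed $(U,T,S)$. Only pairs with $W(s|t)>0$ are considered. In the state model this is the usual less noisy condition for the input $(x,s)$. It holds whenever $Z$ is a degraded version of $Y$.

**Theorem 2.** For every less noisy channel, $\mathcal C=\mathcal R$. This region is the union, over $p(t)$ and $p(v|t,s)$ with $|\mathcal V|\le|\mathcal S|+1$, of the nonnegative pairs satisfying
$$\boxed{\begin{aligned}R_M&\le I(TV;Y)-I(V;S|T),\\ R_M+R_K&\le I(TV;Y)-I(TV;Z).\end{aligned}}\tag{2}$$

**Theorem 3.** For every channel with causal state, $\mathcal R$ contains (HS), (BPS) and (COSL). There is a degraded channel for which
$$\mathcal C=\{(R_M,R_K)\ge0:\ 4R_M+3R_K\le c\},\qquad c=1-h(1/4),$$
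whereas (HS) and (BPS) require $R_M+R_K\le c/6$, and the supremum of (COSL) is strictly below $c/4$.

For this channel, the key capacity is thus at least twice the best key rate given by the earlier bounds.

**Theorem 4.** Each of the following holds for some channel whose state is also known to Bob.

- **(a)** The causal message capacity is $1$ and is attained by Theorem 1. The bounds (HS), (BPS) and (COSL), and hence that of [2], give at most $7/8$.
- **(b)** The non-causal key capacity is $2$. The causal key capacity and the formula of [8] both equal $7/4$. In particular, the Han–Sasaki conjecture is true.
- **(c)** The non-causal message capacity is $1/4$, while the causal one is at most $2/9$.

Parts (b) and (c) contrast with communication without secrecy, where causal and non-causal state information are equivalent if the receivers know the state [11]. We do not determine $\mathcal C$ for arbitrary channels.

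## 3. Proof of Theorem 1

We use the random-binning method of [12], key chaining as in [2, 10], and lossy descriptions as in [5, 6]. As in [9, 14], part of the information that helps Bob decode is itself kept secret. Alice generates the four layers in the order $A,B,U,V$, while Bob decodes them in the order $A,U,B,V$.

Distances are in total variation. "Negligible" means exponentially small in $n$. We ignore the rounding of string lengths.

**Lemma 5.** Let $(G^n,E^n)$ be i.i.d., and let $\phi:\mathcal G^n\to\{0,1\}^{nr}$ be a uniformly random map. On average over $\phi$:

1. If $r>H(G|E)$, then $G^n$ can be recovered from $(\phi(G^n),E^n)$ with negligible error.
2. Let $F$ be an $nf$-bit function of $(G^n,E^n)$, chosen independently of $\phi$. If $r+f<H(G|E)$, then $\phi(G^n)$ is negligibly far from being uniform and independent of $(F,E^n)$.

*Proof.* Part 1 is the Slepian–Wolf binning bound. For part 2, choose $r+f<\eta<H(G|E)$. Discard the pairs with $p(g^n|e^n)>2^{-n\eta}$, which have negligible probability. For fixed $e^n$, consider the remaining masses of the $2^{n(r+f)}$ values of $(\phi,F)$. Their means are uniform in the first coordinate, and their variances sum to at most $2^{-n\eta}$. By Cauchy–Schwarz, the expected $\ell_1$ deviation is at most $2^{n(r+f-\eta)/2}$. ∎

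Fix an admissible tuple. We may assume $\rho\ge0$ and $\sigma>0$. The Markov chain $UV-BTS-YZ$ gives
$$\rho=I(B;Y)-I(V;TS|BY),\qquad \gamma=I(U;BTS|AY)-I(A;Y).\tag{3}$$

### Step 0: degenerate cases

Suppose first that the channel $T\to Y$ has zero capacity. Then (3) forces $\rho=0$ and $I(V;TS|BY)=0$.

For each $b$, join $(t,s)$ to $y$ when $p(t,s,y|b)>0$. Let $\Gamma$ be the connected component that occurs. It is a function of $BTS$ and also of $BY$. On every edge, $p(v|b,t,s)=p(v|b,y)$, so $I(V;Y|B)=I(V;\Gamma|B)$. Using $\gamma^+\ge\gamma$ and $I(U;BTS|A)\ge I(U;Z|A)$, we get
$$\sigma\le I(V;Y)-I(V;Z|A)\le I(V;\Gamma|B)-I(V;Z|B)\le H(\Gamma|BZ).$$
Fix the $b$ maximizing $H(\Gamma|Z,B=b)$ and send inputs i.i.d. from $p(t|b)$. Both parties know $\Gamma^n$, and Lemma 5(2) gives every key rate below $\sigma$.

From now on, suppose some input $T^*$ has $I(T^*;Y)>0$. Time-share, with small weights, with the two tuples
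$$A=B=U=V=T^*\qquad\text{and}\qquad A=U=\text{const},\quad B=V=T^*,$$
putting the label in $A$. At an arbitrarily small loss in the rates, this makes $I(A;Y)$, $I(B;Y|A)$ and $\rho$ positive.

Next append an independent fair bit to both $U$ and $V$, and another to $V$. This makes $H(U|BTS)$ and $H(V|UBTS)$ positive without changing $\rho$, $\gamma$ or $\sigma$.

Fix rates with $R_M<\rho$ and $R_M+R_K<\sigma$, and a sufficiently small $\epsilon>0$.

### Step 1: binning

Let $P$ be the law of $n$ i.i.d. copies of all the variables. Independent random maps define the following bit strings.

| Sequence | First string and its rate | Second string and its rate |
|---|---|---|
| $A^n$ | $F_A:\ H(A\mid Y)+\epsilon$ | $J_A:\ I(A;Y)-2\epsilon$ |
| $B^n$ | $F_B:\ H(B\mid UY)+\epsilon$ | $J_B:\ I(B;UY\mid A)-2\epsilon$ |
| $U^n$ | $F_U:\ H(U\mid BTS)-\epsilon$ | $L_U:\ I(U;BTS\mid AY)+2\epsilon$ |
| $V^n$ | $F_V:\ H(V\mid UBTS)-\epsilon$ | $L_V:\ I(V;TS\mid UBY)+2\epsilon$ |

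One more random map of $V^n$ gives $G=(G',G'')$, whose parts have rates $R_M$ and $R_K$. Write $F=(F_A,F_B,F_U,F_V)$ and $J=(J_A,J_B)$. By (3) and the chain rule, the lengths satisfy
$$|J|-|L_U|-|L_V|=n(\rho-8\epsilon)\ge nR_M,\qquad |L_U|-|J_A|=n(\gamma+4\epsilon).\tag{4}$$
Split $J=(J^0,J^1)$, where $J^0$ consists of the first $|L_U|$ bits, and set
$$E=(F,J^0,U^n,Z^n).$$
By Lemma 5, we can fix the maps so that the following hold under $P$ with negligible error.

**(i)** Each of $(F_A,J_A)$, $(F_B,J_B)$, $F_U$ and $F_V$ is uniform. The last three are independent of $A^n$, $(BTS)^n$ and $(UBTS)^n$, respectively. Indeed, each rate is $\epsilon$ below the corresponding entropy or conditional entropy.

**(ii)** From $(Y^n,F,L_U,L_V)$, Bob can decode $A^n,U^n,B^n,V^n$ in turn, and hence find $J$ and $G$. The available rates exceed $H(A|Y)$, $H(U|AY)$, $H(B|UY)$ and $H(V|UBY)$ by $\epsilon$.

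**(iii)** The pair $(L_V,G)$ is uniform and independent of $E$.

To check (iii), note that $E$ is determined by $(U^n,Z^n)$ together with $F_B$, $F_V$ and the first $n(\gamma+4\epsilon)^+$ bits of $J_B$. These last three strings are functions of $V^n$. Their rates and the rate of $(L_V,G)$ add up to
$$H(V|UY)+2\epsilon+(\gamma+4\epsilon)^++R_M+R_K.$$
This is less than $H(V|UZ)$ because $R_M+R_K<\sigma$. So Lemma 5(2) applies.

### Step 2: one causal block

Given prescribed values of $(F,J)$, Alice samples from conditional laws of $P$, defined arbitrarily on null events:

1. She draws $A^n$ given $(F_A,J_A)$, and then $B^n$ given $(A^n,F_B,J_B)$.
2. She sends $T_i\sim p(t|B_i)$ for $i\le n$ and observes $S^n$.
3. After the block, she draws $U^n$ given $((BTS)^n,F_U)$, and then $V^n$ given $((UBTS)^n,F_V)$. She computes $L_U,L_V,G$.

This encoder is causal. Let $Q$ be the resulting law when $(F,J)$ is uniform.

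Factor $P$ in the order of this procedure. Then $Q$ is obtained by replacing the four factors in (i) with uniform laws. Replace them from last to first, so that each error is averaged under $P$. This shows that $Q$ is negligibly far from $P$. Hence (ii) and (iii) hold under $Q$, with some negligible error $\delta$.

### Step 3: chaining

Fix a number $N$ of blocks and a message $m=(m_1,\dots,m_N)$. For now, all parties share independent uniform strings $\Phi=(F_j,\Theta_j)_{j\le N}$, where $|\Theta_j|=|L_U|$.

Alice chooses $J_1$ uniformly. She runs block $j$ with $(F_j,J_j)$ and then sets
$$J^0_{j+1}=L_{U,j}\oplus\Theta_j,\qquad J^1_{j+1}=(L_{V,j},\ m_j\oplus G'_j,\ \text{fresh random bits}),\qquad K_j=G''_j.$$
The strings fit by (4). Finally, she sends $J_{N+1}$ with an ordinary channel code of negligible maximal error. This takes $O(n)$ channel uses, with a constant independent of $N$. The key is $K=(K_1,\dots,K_N)$.

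*Secrecy.* Let $\mathcal H_0=J_1^0$, and let $\mathcal H_j=(E_l,\Theta_l,K_l)_{l\le j}$ for $j\ge1$. We claim that the law of $(\mathcal H_j,J^1_{j+1})$ is within $j\delta$ of a law $\bar P_j$ with these properties:

- it does not depend on $m$;
- $J^0_{j+1}$ is uniform;
- $(K_1,\dots,K_j,J^1_{j+1})$ is uniform and independent of the other components.

This is clear for $j=0$. For the induction step, block $j$ depends on the past only through $J_j$. We may therefore replace the preceding law by $\bar P_{j-1}$, at cost $(j-1)\delta$.

Block $j$ then has law $Q$. It is conditionally independent of $\mathcal H_{j-1}$ given $J^0_j$, which is a component of $E_j$. By (iii), we may replace $(L_{V,j},G_j)$ by independent uniform bits at a further cost $\delta$.

Now $(K_j,J^1_{j+1})$ is uniform and independent of the rest, whatever $m_j$ is. The earlier keys remain independent, because $E_j$ is generated from $J_j^0$ and independent randomness. The mask $\Theta_j$ makes $J^0_{j+1}$ uniform. This proves the claim.

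Eve's entire observation $\mathbf Z$, together with $\Phi$, is a randomized function of $(E_j,\Theta_j)_{j\le N}$ and $J^1_{N+1}$. Thus, for every $m$, the law of $(K,\mathbf Z,\Phi)$ is within $N\delta$ of $\mathrm{Unif}\times\bar P_{\mathbf Z\Phi}$, where $\bar P$ does not depend on $m$.

*Reliability.* Bob decodes backwards. From $J_{j+1}$ and $\Theta_j$ he obtains $(L_{U,j},L_{V,j})$, and then $(J_j,G_j)$ by (ii). By the claim, $(F_j,J_j)$ is within $(j-1)\delta$ of uniform. So the decoder for block $j$, supplied with the correct $L$ strings, fails with probability at most $j\delta$. From all the $J_j$ and $G_j$, Bob recovers $m$ and $K$.

### Step 4: removing the shared randomness

Let $d(m,\varphi)$ be the error probability given $m$ and $\Phi=\varphi$, plus the distance of the conditional law of $(K,\mathbf Z)$ from $\mathrm{Unif}\times\bar P_{\mathbf Z|\varphi}$. Its average over uniform $m$ and $\Phi$ is negligible.

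Fix a value $\varphi$ for which the average over $m$ is negligible, and keep the better half of the messages. Then $d(m,\varphi)$ is uniformly negligible on the retained messages.

For every $p_M$ on these messages, $(M,K,\mathbf Z)$ is negligibly far from $p_M\times\mathrm{Unif}\times\bar P_{\mathbf Z|\varphi}$. The alphabets have size $2^{O(n)}$, so continuity of entropy gives $\max_{p_M}I(MK;\mathbf Z)\to0$. Taking $N$ large makes the rate loss from the final transmission arbitrarily small. ∎

## 4. Proof of Theorem 2

For achievability, apply Theorem 1 with $A$ and $U$ constant, $B=T$, and $TV$ in place of $V$.

For the converse, take a sequence of codes achieving $(R_M,R_K)$, with $M$ uniform. We may take $\Omega$ finite, since there are finitely many deterministic encoders of each length. Put
$$\Lambda=(M,\Omega,K),\qquad V_i=(\Lambda,S^{i-1},Y_{i+1}^n),\qquad U_i=(Z^{i-1},Y_{i+1}^n).$$
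By causality, $V_i$ determines $T^i$. Given $(M,\Omega,S^n)$, the pairs $(Y_i,Z_i)$ are independent with laws $W(\cdot,\cdot|T_i,S_i)$. This gives two Markov chains:
$$U_iV_i-T_iS_i-Y_iZ_i,\qquad Z^{i-1}-V_i-Y_iZ_i.\tag{5}$$
The second chain holds because $V_i$ determines all past inputs and states. It can fail for a non-causal encoder. It is what allows one auxiliary variable to serve in both rate bounds.

**Message rate.** We use the Csiszár sum identity [13]:
$$\Sigma:=\sum_i I(Y_{i+1}^n;S_i|\Lambda S^{i-1})=\sum_i I(S^{i-1};Y_i|\Lambda Y_{i+1}^n).$$
The input $T_i$ is a function of $(M,\Omega,S^{i-1})$, and $S_i$ depends on this tuple only through $T_i$. Hence
$$\sum_i I(V_i;S_i|T_i)=\sum_i I(KY_{i+1}^n;S_i|M\Omega S^{i-1})=I(K;S^n|M\Omega)+\Sigma\le H(K|M)+\Sigma.$$
By the chain rule and Fano's inequality,
$$\sum_i I(V_i;Y_i)\ge I(\Lambda;Y^n)+\Sigma\ge H(MK)+\Sigma-o(n).$$
Subtracting gives
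$$nR_M\le\sum_i\bigl[I(V_i;Y_i)-I(V_i;S_i|T_i)\bigr]+o(n).\tag{6}$$

**Sum rate.** Write $\Delta_i$ for $\Delta$ evaluated with $(Y_i,Z_i)$. Key uniformity, Fano's inequality, secrecy and the Csiszár sum identity give
$$n(R_M+R_K)-o(n)\le I(MK;Y^n)-I(MK;Z^n)=\sum_i\Delta_i(MK|U_i).$$
By the second chain in (5) and the chain rule,
$$\Delta_i(V_i)=\Delta_i(U_iV_i)=\Delta_i(U_i)+\Delta_i(MK|U_i)+\Delta_i(V_i|MKU_i).$$
The first and last terms on the right are nonnegative, by the first chain in (5) and the less noisy assumption. Therefore
$$n(R_M+R_K)\le\sum_i\Delta_i(V_i)+o(n).\tag{7}$$

**Single-letter form.** Let $\iota$ be an independent uniform time index. Put $V=(\iota,V_\iota)$ and $(T,S,Y,Z)=(T_\iota,S_\iota,Y_\iota,Z_\iota)$. The joint law has the form $p(t)W(s,y,z|t)p(v|t,s)$, and $V$ determines $T$. Moreover,
$$I(\iota;S|T)=0,\qquad I(\iota;Y)\ge0,\qquad \Delta(\iota)\ge0.$$
So (6) and (7) give (2) up to $o(1)$.

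For each $t$, apply the support lemma [13, Appendix C] to preserve $W(\cdot|t)$ on $\mathcal S$ and the two quantities
$$H(S|V,T=t)-H(Y|V,T=t),\qquad H(Z|V,T=t)-H(Y|V,T=t).$$
These are $|\mathcal S|+1$ constraints, and they preserve both bounds in (2). Thus $|\mathcal V|\le|\mathcal S|+1$ suffices. Compactness removes the $o(1)$ term. ∎

## 5. Proof of Theorem 3

### Containment

Each of the three choices in (HS) is admissible and satisfies $I(V;TS|B)=I(V;S)$ and $I(U;BTS|A)=I(U;S)$. So $\mathcal R$ contains (HS).

For (BPS), take $U=AD_0$ and $V=BD$. By (3), $\rho=I(B;Y)-w$. Also,
$$\gamma\le I(B;D_0|AY)+w-I(A;Y),$$
$$\Delta(V|U)=\kappa+I(B;Y|A)+I(B;D_0|AY)-I(B;D_0Z|A).$$
Hence $\sigma\ge\kappa+\lambda$. The set (BPS) is nonempty only if $w\le I(B;Y)$. In that case, replacing $A$ by $B$ makes $\lambda=0$ and leaves $\rho$ and $\kappa$ unchanged. One of these two choices gives $\sigma\ge\kappa+\lambda^+$.

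For (COSL), take $U=A$ and $V=BD$. Then $\rho=I(BD;Y)-I(D;S)$ and
$$\sigma=\Delta(BD|A)=I(B;Y|AD)-I(B;Z|AD)+I(D;AY)-I(D;AZ).$$
Since $I(B;Z|AD)\le I(B;ZS|AD)=I(B;Z|AS)$, this is at least the second bound in (COSL).

### A memory cell with defects

In all remaining examples, $S$ takes the values $0,1,*$ with probabilities $\frac14,\frac14,\frac12$. Thus $H(S)=\frac32$.

The *one-bit cell* has a binary input $X$. It stores $\xi=X$ if $S=*$, and $\xi=S$ otherwise. Only the bit $T(*)$ matters, and we identify $T$ with it. The channel $T\to\xi$ is binary symmetric with capacity $c=1-h(1/4)$.

Let $Y$ be $\xi$ erased with probability $\frac12$. Let $Z$ be a further erasure of $Y$, with total erasure probability $\frac23$.

**Capacity region.** In (2), put $\theta=I(TV;\xi)$. Since $I(V;S|T)\ge I(V;\xi|T)\ge\theta-c$, we obtain
$$R_M\le c-\theta/2,\qquad R_M+R_K\le\theta/6.$$
These imply $4R_M+3R_K\le c$.

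Conversely, take $T$ uniform and let $V$ be an independently erased copy of $\xi$. This attains both bounds for every $\theta\in[c,1]$. The values $\theta=3c/2$ and $\theta=2c$ give the corners $(c/4,0)$ and $(0,c/3)$.

**(HS).** The choices with $V=BS$ give empty sets, because $I(V;Y)\le\frac12<H(S)$. The remaining choice gives $\Delta(B|A)=I(B;\xi|A)/6\le c/6$.

**(BPS).** Put $q=I(A;\xi)$, $u=I(B;\xi)\le c$ and $v=I(D;\xi|B)$. Then $w\ge v/2$ and $\kappa\le v/6$. The condition $w\le I(B;Y)$ forces $v\le u$. Furthermore,
$$\lambda\le\frac u2-\frac{u-q}3-\frac{\max(q,v)}2\le\frac{u-v}6.$$
Thus $\kappa+\lambda^+\le u/6\le c/6$.

**(COSL).** Put $\theta=I(BD;\xi)\le I(T;\xi)+I(D;\xi|T)$. By the containment proof, $R_M\le\theta/2-I(D;S)$ and $R_M\le\theta/6$. Since $I(D;S)=I(D;\xi|T)+I(D;S|T\xi)$, it follows that
$$4R_M\le I(T;\xi)-I(D;S|T\xi),\qquad 6R_M\le c+I(D;S).$$
Suppose $R_M\to c/4$ along a sequence of choices. The first inequality forces $T$ to become uniform and $I(D;S|T\xi)\to0$.

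Condition on $T=\xi=0$ and on $T=\xi=1$. Pinsker's inequality shows that the distances of $p(d|S=0)$ and $p(d|S=1)$ from $p(d|S=*)$ tend to zero. As $S$ is ternary, $I(D;S)\to0$. This contradicts the second inequality. ∎

## 6. Proof of Theorem 4

If a bit $\pi$ equals $S$ whenever $S\ne*$, then
$$H(\pi)-\tfrac12H(\pi|S)\ge\tfrac34.\tag{8}$$
To prove this, write $\Pr(\pi=1|S=*)=(1-x)/2$ and
$$\psi(x)=1-h\!\left(\frac{1-x}2\right)=\frac1{\ln2}\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)}.$$
Then (8) says $\psi(x/2)\le\psi(x)/4$, which holds term by term. Inequality (8) remains valid after conditioning on any variable independent of $S$.

Parts (a) and (b) use a *two-bit cell* with input $X=(X',X'')$. It stores
$$\xi=(\xi',\xi'')=\begin{cases}(X',X'')&\text{if }S=*,\\(X',X'\oplus S)&\text{otherwise.}\end{cases}$$
The parity $\pi=\xi'\oplus\xi''$ satisfies (8). Bob sees $Y=(S,O)$, where $O$ consists of a uniformly random position in $\{1,2\}$ and the bit of $\xi$ at that position.

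For every law of $\xi$,
$$H(O)\ge1+\tfrac12H(\xi),\qquad H(\xi|O)\ge\tfrac12H(\pi).\tag{9}$$
The first inequality follows from $H(O)=1+\frac12H(\xi')+\frac12H(\xi'')$.

For the second, fix the law of $\pi$. Since $H(\xi|O)$ is concave in the law of $\xi$, it suffices to consider laws supported on one even word and one odd word. These words differ in exactly one position, so equality holds.

### (a) Eve sees $Z=\xi$

For every code,
$$I(MK;Y^n)-I(MK;Z^n)\le I(MK;Y^n|Z^n)\le H(S^n|Z^n)\le n.$$
Hence $R_M+R_K\le1$.

Take $X$ uniform and independent of $S$, and choose
$$A=X',\qquad B=X,\qquad U=\xi,\qquad V=XS.$$
Then
$$\rho=I(\xi;O|S)=1,\qquad \gamma=1-\tfrac32<0,\qquad \sigma=H(S|\xi)=1.$$
So the capacity region is the triangle $R_M+R_K\le1$.

We now bound the earlier rates. For $D$ generated from $BTS$ and any function $D_0$ of $D$,
$$\Delta(D|BD_0)\le I(D;Y|BD_0Z)\le H(S|BZ)=\Delta(S|B).$$
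Also $\lambda\le\Delta(B|A)$, $\Delta(S|A)\ge0$ and $\rho\le I(B;Y)$. Consequently, every message rate in (HS), (BPS) or (COSL) satisfies
$$R_M\le I(B;Y),\qquad R_M\le\Delta(BS|A)$$
for some $A,B$. For (BPS) with $\lambda<0$, take $A=B$.

Let $a=H(\xi|BS)$. By (9), $H(O|BS)\ge1+a/2$. Thus
$$I(B;Y)=H(O|S)-H(O|BS)\le1-a/2.$$
Using $H(O|SA)=1+I(\xi;O|SA)$, then (9) and (8), we also get
$$\begin{aligned}
\Delta(BS|A)&=\tfrac32+H(O|SA)-H(O|BS)-H(\xi|A)+a\\
&\le\tfrac32+\tfrac a2-I(\xi;S|A)-H(\xi|OSA)\\
&\le\tfrac32+\tfrac a2-H(\pi|A)+\tfrac12H(\pi|SA)\\
&\le\tfrac34+\tfrac a2.
\end{aligned}$$
Adding the two bounds gives $2R_M\le7/4$.

### (b) Eve sees $Z=\pi$

In (1), take $X$ uniform, $U=\pi$ and $V=\xi$. This gives key rate $1-0+1=2$. It is optimal, because $I(MK;Y^n|Z^n)\le H(S^n\xi^n|\pi^n)\le2n$.

Now consider a causal encoder. Let $\Lambda$ be any variable held by Alice that includes $S^n$. By (9),
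$$H(O^n|\Lambda)\ge\sum_iH(O_i|\Lambda\xi^{i-1})\ge n+\tfrac12H(\xi^n|\Lambda)\ge n+\tfrac12H(\pi^n|\Lambda).$$
Since $H(O^n|S^n)\le2n$,
$$\begin{aligned}
I(\Lambda;Y^n)-I(\Lambda;Z^n)
&=\tfrac32n+H(O^n|S^n)-H(O^n|\Lambda)-H(\pi^n)+H(\pi^n|\Lambda)\\
&\le\tfrac52n+\tfrac12H(\pi^n|S^n)-H(\pi^n)\\
&\le\tfrac52n+\sum_i\bigl[\tfrac12H(\pi_i|S_i\pi^{i-1})-H(\pi_i|\pi^{i-1})\bigr]\\
&\le\tfrac74n.
\end{aligned}\tag{10}$$
The last step uses (8), since causality makes $\pi^{i-1}$ independent of $S_i$.

For $\Lambda=MKS^n$, the left side of (10) equals $H(\Lambda|Z^n)-H(\Lambda|Y^n)$, which is at least $n(R_M+R_K)-o(n)$. So the causal key capacity is at most $7/4$.

For $n=1$ and $\Lambda=VS$, inequality (10) reads
$$I(V;O|S)-I(V;Z|S)+H(S|Z)\le\tfrac74.$$
Equality holds for uniform $X$ and $V=X'$, where the terms are $\frac34-0+1$. Thus the maximum with constant $U$ in (1) is $7/4<2$, which proves the conjecture.

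Theorem 1 attains key rate $7/4$ causally, with $A$ and $U$ constant, $B=X'$ and $V=X'S$.

### (c) A gap in message capacity

Use the one-bit cell. Bob sees $Y=(S,O)$, where $O$ is $\xi$ erased with probability $\frac12$. Eve sees $\xi$, together with a copy of $S$ erased with probability $\frac14$. The erasures are independent.

The first bound in (1) never exceeds $\frac12H(\xi|S)\le\frac14$. With $X$ uniform and $U=V=\xi$, both bounds equal $\frac14$. So the non-causal message capacity is $1/4$.

Now take causal codes of message rate $R$. The chain rule gives
$$I(\xi^n;O^n|MS^n)\ge\sum_iI(\xi_i;O_i|MS^n\xi^{i-1})=\tfrac12H(\xi^n|MS^n).$$
By Fano's inequality,
$$nR-o(n)\le I(\xi^n;O^n|S^n)-I(\xi^n;O^n|MS^n)\le\tfrac n4-\tfrac12H(\xi^n|MS^n).$$
Hence
$$H(\xi^n|S^n)\le nR+H(\xi^n|MS^n)\le n(\tfrac12-R)+o(n).\tag{11}$$

Inequality (8) with $\pi=\xi$ says $H(S|\xi)\le\frac34+\frac12H(\xi|S)$. Apply it given $(S^{i-1},\xi^{i-1})$, which is independent of $S_i$. Reliability and secrecy give
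$$\begin{aligned}
nR-o(n)&\le I(M;Y^n|Z^n)\le H(S^n|Z^n)\le\tfrac14\sum_iH(S_i|S^{i-1}\xi^i)\\
&\le\tfrac3{16}n+\tfrac18\sum_iH(\xi_i|S^i\xi^{i-1})=\tfrac3{16}n+\tfrac18H(\xi^n|S^n).
\end{aligned}$$
The final equality uses causality. Combining this with (11) gives $R\le\frac14-\frac R8$, that is, $R\le2/9$. ∎
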